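\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\dpr}{^{\prime\prime}}

\begin{document}

\title[A fixed point approach to modular invariant subalgebras]{A fixed point approach to modular invariant subalgebras of free Araki--Woods factors}
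\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boutonnet and Houdayer's structure theorem for modular invariant subalgebras of free Araki--Woods factors. That the amenable ones lie in the almost periodic free summand follows directly from the Markov--Kakutani theorem and the Wick formula.
\end{abstract}

\maketitle

%%%%%%%%%%
\section{Introduction}

Shlyakhtenko's {\em free Araki--Woods} construction \cite{Sh96} turns a strongly continuous orthogonal representation $U : \R \curvearrowright H_\R$ into a von Neumann algebra $M = \Gamma(H_\R, U)\dpr$ with a distinguished faithful normal state $\varphi_U$, the {\em free quasi-free state}. The finite dimensional subrepresentations of $U$ span its {\em almost periodic} part $(H_\R^{\ap}, U^{\ap})$, whose orthogonal complement is the {\em weakly mixing} part $(H_\R^{\wm}, U^{\wm})$. Boutonnet and Houdayer \cite{BH16a} found that the subalgebra $N = \Gamma(H_\R^{\ap}, U^{\ap})\dpr$ absorbs all amenable modular invariant subalgebras of $M$. The purpose of this note is to give a simpler proof of their theorem, which we state in full. No separability assumption is made.

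\begin{mainthm}[\cite{BH16a}]
Let $Q$ be a unital von Neumann subalgebra of $M$ with $\sigma_t^{\varphi_U}(Q) = Q$ for all $t \in \R$. Then $\cZ(Q) \subset M^{\varphi_U} = N^{\varphi_{U^{\ap}}}$, and exactly one projection $z \in \cZ(Q)$ has the following two properties.
\begin{itemize}
\item The algebra $Qz$ is amenable and contained in $zNz$.
\item The algebra $Qz^\perp$ has no nonzero amenable direct summand and, for every nonprincipal ultrafilter $\omega$ on $\N$, the algebra $(Q' \cap M^\omega)z^\perp$ is equal to $(Q' \cap M)z^\perp$ and is atomic.
\end{itemize}
In particular, $Q \subset N$ whenever $Q$ is amenable.
\end{mainthm}

The case of a weakly mixing representation is due to Houdayer and Raum \cite[Theorem C]{HR14}. The only proof of the general case that we know of is the original one. It establishes a form of Popa's asymptotic orthogonality property \cite{Po83} in $M^\omega$, using the modular theory of ultraproducts \cite{AH12}. This property is applied to modular invariant central sequences, which come from the structure of amenable factors and \cite[Theorem 2.3]{HR14}. That settles the first item for irreducible subfactors, and the reduction to this case uses solidity and the control of relative commutants in free products \cite{HU15}. The second item is quoted from the $\omega$-solidity theorems \cite[Theorem A]{HR14} and \cite[Theorem 7.1]{HI15}.

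We use none of these results. The new argument is the proof of Theorem \ref{thm-amenable}, which treats all amenable $Q$ at once, with no ultraproducts and no estimates. The conditional expectation onto $Q$ extends to an {\em equivariant} completely positive map $\Phi$ defined on all operators on the Fock space. By weak mixing, $\Phi$ annihilates each term in the Wick expansion of a word containing a weakly mixing letter. So $Q$ is orthogonal to all such words, which means that $Q \subset N$.

The idea of replacing central sequences by non-normal states or expectations is due to Boutonnet and Carderi \cite{BC14}; see also \cite{Oz15}. Closest to our argument is \cite{BH16b}, where a non-normal expectation onto $Q \subset M_1 \ast_B M_2$ is shown to vanish on certain projections, and then on reduced words. There the vanishing comes from the assumption that $Q \cap M_1$ is large, whereas here it comes from equivariance. Group actions on the set of hypertraces of an invariant amenable subalgebra are used in \cite{AHO23}. Claim \ref{claim-vanishing} is a relative form of the fact that the vacuum is the only state on the Toeplitz algebra fixed by a weakly mixing Bogoljubov automorphism \cite[Proposition 3.4]{FM09}.

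We also prove the second item directly, in Theorem \ref{thm-nonamenable}. The equality of the two relative commutants is obtained by a version of Ozawa's solidity argument \cite{Oz03, Oz10}, which also underlies \cite{HR14, HI15}; see \cite[Section 3]{BC14} for a tracial argument of the same kind. Atomicity then follows from the compactness of modular orbits.

%%%%%%%%%%
\section{Preliminaries}

Let $M \subset \B(\cH)$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$, and put $\varphi = \langle \,\cdot\, \Omega, \Omega\rangle$. Inner products are linear in the first variable. We write $J$ and $\Delta$ for the modular conjugation and the modular operator, $\kappa_t = \Delta^{\ri t}$, $\sigma_t = \Ad(\kappa_t)|_M$, and $M^\varphi$ for the fixed point algebra of $\sigma$. A von Neumann subalgebra $Q \subset M$ is called {\em invariant} if $\sigma_t(Q) = Q$ for all $t$.

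By Takesaki's theorem \cite[Theorem IX.4.2]{Ta03}, a unital invariant subalgebra $Q$ is the range of a faithful normal $\varphi$-preserving conditional expectation $\rE_Q$. It commutes with $\sigma$, and $\rE_Q(x)\Omega$ is the orthogonal projection of $x\Omega$ onto $\overline{Q\Omega}$. In particular, an element $x \in M$ belongs to $Q$ as soon as $x\Omega \in \overline{Q\Omega}$. Moreover $\cZ(Q) \subset M^\varphi$, because $\sigma$ restricts to the modular group of $\varphi|_Q$.

A von Neumann algebra is {\em amenable} if it is injective, that is, if completely positive maps with values in it extend from any operator system to any larger one. It follows that if $\id_Q$ factors through an amenable von Neumann algebra by completely positive maps, then $Q$ is amenable. In Section \ref{section-main}, we use the theorem of Effros and Lance \cite{EL77} that the bidual of a nuclear C$^*$-algebra is amenable.

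%%%%%
\subsection*{Ultraproduct von Neumann algebras}

This subsection is only needed in Section \ref{section-main}. Put $\|y\|^\sharp = \|y\Omega\| + \|y^*\Omega\|$ for $y \in M$. Given a nonprincipal ultrafilter $\omega$ on $\N$, let $\mathcal I_\omega$ consist of the sequences $(y_n)_n \in \ell^\infty(M)$ with $\lim_{n \to \omega} \|y_n\|^\sharp = 0$. Let $\mathcal M^\omega \subset \ell^\infty(M)$ consist of the sequences that multiply $\mathcal I_\omega$ into itself on both sides. The quotient $M^\omega = \mathcal M^\omega / \mathcal I_\omega$ is a von Neumann algebra \cite[\S 5.1]{Oc85}, whose elements are written $(x_n)^\omega$. The constant sequences form a von Neumann subalgebra identified with $M$, and taking $\sigma$-weak limits along $\omega$ gives a faithful normal conditional expectation $\rE_\omega : M^\omega \to M$.

Two kinds of sequences always belong to $\mathcal M^\omega$.
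\begin{itemize}
\item[(a)] Sequences in the unit ball $\Ball(M^\varphi)$. Indeed, left and right multiplication by an element of $\Ball(M^\varphi)$ are contractive for $\|\cdot\|^\sharp$.
\item[(b)] Sequences $(\sigma_{t_n}(b))_n$ with $b \in M$ and $t_n \in \R$. Indeed, the automorphism $(y_n)_n \mapsto (\sigma_{t_n}(y_n))_n$ of $\ell^\infty(M)$ maps $\mathcal I_\omega$ onto itself, and hence $\mathcal M^\omega$ onto itself.
\end{itemize}

%%%%%
\subsection*{Free Araki--Woods factors}

We recall the construction from \cite{Sh96}. Let $H = H^{\ap} \oplus H^{\wm}$ be the complexification of $H_\R$, let $I$ be its complex conjugation, and write $U_t = A^{\ri t}$ on $H$. Set $K_\R = (2/(1 + A^{-1}))^{1/2} H_\R$. The dense subspace $K = K_\R + \ri K_\R$ of $H$ carries the conjugate-linear involution $\xi \mapsto \overline \xi$ that fixes $K_\R$. Both $K$ and its involution split along $H^{\ap} \oplus H^{\wm}$.

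Let $\cH = \cF(H) = \C\Omega \oplus \bigoplus_{k \geq 1} H^{\otimes k}$ be the full Fock space. For $\eta \in H^{\otimes k}$, let $\ell(\eta), r(\eta) \in \B(\cH)$ be the operators that tensor with $\eta$ on the left and on the right. Then
\begin{equation}\label{eq-cuntz}
\ell(\zeta)^* \ell(\eta) = \langle \eta, \zeta \rangle 1 \quad \text{for all } \eta, \zeta \in H^{\otimes k}.
\end{equation}
The operators $W(\xi) = \ell(\xi) + \ell(\xi)^*$, $\xi \in K_\R$, generate a unital C$^*$-algebra $\cA$, and by definition $M = \Gamma(H_\R, U)\dpr = \cA\dpr$. The vector $\Omega$ is cyclic and separating for $M$ and implements the state $\varphi = \varphi_U$. The modular data are
\[
\kappa_t(\xi_1 \otimes \cdots \otimes \xi_n) = U_{-t}\xi_1 \otimes \cdots \otimes U_{-t}\xi_n, \qquad J(\xi_1 \otimes \cdots \otimes \xi_n) = I\xi_n \otimes \cdots \otimes I\xi_1.
\]
The operators $W(\xi)$ with $\xi \in K_\R \cap H^{\ap}$ generate the invariant subalgebra $N$. We have $\varphi|_N = \varphi_{U^{\ap}}$ and $\overline{N\Omega} = \cF(H^{\ap})$.

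A {\em word} is a tensor $\xi = \xi_1 \otimes \cdots \otimes \xi_n$ with letters $\xi_j \in K$. The {\em Wick formula} (see \cite[Lemma 3.2]{HRi10}; the proof is an induction on $n$) says that the operator
\begin{equation}\label{eq-wick}
W(\xi) = \sum_{k = 0}^n \ell(\xi_1 \otimes \cdots \otimes \xi_k) \, \ell(\overline \xi_n \otimes \cdots \otimes \overline \xi_{k + 1})^*
\end{equation}
belongs to $M$ and satisfies $W(\xi)\Omega = \xi$. Here $\ell$ of the empty tensor is $1$.

Call a word {\em weakly mixing} if at least one of its letters lies in $H^{\wm}$. These words span a dense subspace of $\cH \ominus \cF(H^{\ap})$. Hence, for $x \in M$,
\begin{equation}\label{eq-criterion}
x\Omega \text{ is orthogonal to all weakly mixing words} \quad \Longrightarrow \quad x \in N.
\end{equation}
The spectral measure of a word with respect to $\kappa$ is the convolution of those of its letters. It has no atoms if one of the letters lies in $H^{\wm}$. Therefore
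\begin{equation}\label{eq-eigenvectors}
\text{weakly mixing words are orthogonal to all eigenvectors of } \kappa.
\end{equation}
By \eqref{eq-criterion} and \eqref{eq-eigenvectors}, we have $M^\varphi \subset N$, and so $M^\varphi = N^{\varphi_{U^{\ap}}}$.

In Section \ref{section-main}, we also need the {\em Toeplitz algebra} $\cT = \mathrm C^*(1, \ell(\xi) : \xi \in H)$, which contains $\cA$. It has two well-known properties.
\begin{itemize}
\item[(T1)] $\cT$ is nuclear. Indeed, the creation operators of an $n$-dimensional subspace of $H$ generate an extension of the nuclear Cuntz algebra $\mathcal O_n$ (of $\mathrm C(\mathbf T)$ if $n = 1$) by the compact operators \cite{Cu77}, and nuclearity passes to extensions and inductive limits.
\item[(T2)] For $T \in \cT$ and $\xi \in K_\R$, the commutator $[T, JW(\xi)J]$ is compact. Indeed, $JW(\xi)J = r(I\xi) + r(I\xi)^*$ is self-adjoint, and its commutator with $\ell(\eta)$, $\eta \in H$, vanishes on $\cH \ominus \C\Omega$.
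\end{itemize}

%%%%%%%%%%
\section{Equivariant expectations in free Araki--Woods factors}

From now on, $M$, $N$ and $\varphi$ are those of the previous subsection.

\begin{thm}\label{thm-amenable}
Every unital amenable invariant subalgebra $Q \subset M$ is contained in $N$.
\end{thm}

\begin{proof}
Consider the set of unital completely positive maps $\B(\cH) \to Q$ that extend $\rE_Q$. It is nonempty because $Q$ is amenable, and it is convex and compact for pointwise $\sigma$-weak convergence. The abelian group $\R$ acts on it by the continuous affine maps $\Phi \mapsto \sigma_t \circ \Phi \circ \Ad(\kappa_{-t})$. The Markov--Kakutani theorem provides a fixed point $\Phi$. The state $\psi = \varphi \circ \Phi$ on $\B(\cH)$ is then invariant under $\Ad(\kappa_t)$ for all $t$.

\begin{claim}\label{claim-vanishing}
If $\eta$ is a weakly mixing word and $T \in \B(\cH)$, then $\Phi(\ell(\eta) T) = \Phi(T \ell(\eta)^*) = 0$.
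\end{claim}

\begin{proof}[Proof of Claim \ref{claim-vanishing}]
Let $k$ be the length of $\eta$, and define a bounded positive operator $D$ on $H^{\otimes k}$ by
\[
\langle D\zeta, \zeta' \rangle = \psi(\ell(\zeta) \ell(\zeta')^*).
\]
If $(\zeta_i)_i$ is a finite orthonormal family in $H^{\otimes k}$, the $\ell(\zeta_i)\ell(\zeta_i)^*$ are pairwise orthogonal projections by \eqref{eq-cuntz}, so that $\sum_i \langle D\zeta_i, \zeta_i\rangle \leq 1$. Thus $D$ is of trace class. It commutes with $\kappa$, since $\psi$ is invariant and $\kappa_t \ell(\zeta) \kappa_t^* = \ell(\kappa_t \zeta)$. Its eigenspaces for nonzero eigenvalues are therefore finite dimensional and $\kappa$-invariant, hence spanned by eigenvectors of $\kappa$. By \eqref{eq-eigenvectors}, we get $D\eta = 0$.

So $\varphi(\Phi(\ell(\eta)\ell(\eta)^*)) = 0$. As $\varphi$ is faithful on $Q$, this gives $\Phi(\ell(\eta)\ell(\eta)^*) = 0$. By the Schwarz inequality,
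\[
\Phi(\ell(\eta)T) \, \Phi(\ell(\eta)T)^* \leq \Phi(\ell(\eta) TT^* \ell(\eta)^*) \leq \|T\|^2 \, \Phi(\ell(\eta)\ell(\eta)^*) = 0.
\]
The other equality follows by taking adjoints.
\end{proof}

Let $\xi$ be a weakly mixing word. In each term of \eqref{eq-wick}, at least one of the two words $\xi_1 \otimes \cdots \otimes \xi_k$ and $\overline \xi_n \otimes \cdots \otimes \overline \xi_{k+1}$ is weakly mixing. Claim \ref{claim-vanishing} gives $\rE_Q(W(\xi)) = \Phi(W(\xi)) = 0$, that is, $\xi \perp Q\Omega$. By \eqref{eq-criterion}, we conclude that $Q \subset N$.
\end{proof}

%%%%%%%%%%
\section{Proof of the main theorem}\label{section-main}

It remains to deal with the nonamenable summand.

\begin{thm}\label{thm-nonamenable}
Let $Q \subset M$ be a unital invariant subalgebra and $p \in \cZ(Q)$ a projection such that $Qp$ has no nonzero amenable direct summand. Let $\omega$ be a nonprincipal ultrafilter on $\N$. Then $(Q' \cap M^\omega)p = (Q' \cap M)p$, and this algebra is atomic.
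\end{thm}

\begin{proof}
{\bf Equality.} Since $\rE_\omega$ maps $(Q' \cap M^\omega)p$ into $(Q' \cap M)p$, it suffices to show that an element $x = (x_n)^\omega \in (Q' \cap M^\omega)p$ with $\rE_\omega(x) = 0$ is zero. Define a completely positive $M'$-bimodular map by the $\sigma$-weak limit
\[
\Theta : \B(\cH) \to \B(\cH) : T \mapsto \lim_{n \to \omega} x_n^* T x_n.
\]
For $a \in M$ we have $\Theta(a) = \rE_\omega(x^* a x)$, so $\Theta|_M$ is normal. Since $x_n \to 0$ weakly along $\omega$, the map $\Theta$ vanishes on compact operators. By (T2), $\Theta(\cT)$ commutes with the generators $JW(\xi)J$ of $M'$, so that $\Theta(\cT) \subset M$. Let $\widetilde \Theta : \cT^{**} \to M$ be the normal completely positive extension of $\Theta|_{\cT}$.

View $\cA^{**}$ inside $\cT^{**}$, and let $\pi : \cA^{**} \to M$ be the normal surjective $\ast$-homomorphism extending the inclusion $\cA \subset M$. The normal maps $\widetilde \Theta|_{\cA^{**}}$ and $\Theta \circ \pi$ agree on $\cA$, hence are equal. The kernel of $\pi$ is a direct summand, so there is a (possibly nonunital) $\ast$-homomorphism $\iota : M \to \cA^{**}$ with $\pi \circ \iota = \id_M$. Thus $\widetilde \Theta \circ \iota = \Theta|_M$.

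Put $c = \rE_Q(\rE_\omega(x^*x))$. Since $x = xp$ commutes with $Q$, we have $c \in \cZ(Q)p$ and
\[
\rE_Q(\widetilde \Theta(\iota(a))) = \rE_Q(\rE_\omega(x^* a x)) = ca \quad \text{for all } a \in Q.
\]
Suppose that $x \neq 0$. Then $c \neq 0$, and functional calculus gives a nonzero projection $e \in \cZ(Q)p$ and a positive element $d \in \cZ(Q)e$ with $dc = e$. The completely positive maps
\[
\iota|_{Qe} : Qe \to \cT^{**} \qquad \text{and} \qquad d \, \rE_Q(\widetilde \Theta(\,\cdot\,)) : \cT^{**} \to Qe
\]
compose to the identity of $Qe$. But $\cT^{**}$ is amenable by (T1). So $Qe$ is amenable, contrary to the assumption on $Qp$.

{\bf Atomicity.} The algebra $B = (Q' \cap M)p$ is invariant. Put $B_0 = B \cap M^\varphi$. If a sequence $(x_n)_n$ in $B$ belongs to $\mathcal M^\omega$, then $(x_n)^\omega \in B$ by the first part, so $x_n\Omega$ converges in norm along $\omega$. A uniformly separated sequence of vectors cannot do so. Applying this to the sequences (a) and (b) of the preliminaries, we find that $\Ball(B_0)\Omega$ and all orbits $\{\kappa_t b\Omega : t \in \R\}$, $b \in B$, are totally bounded.

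It follows first that $B_0$ is atomic, because a nonzero diffuse summand would contain an infinite sequence of unitaries that are pairwise orthogonal for $\varphi$. So it suffices to show that every minimal projection $q \in B_0$ is minimal in $B$. This is a classical eigenoperator argument.

Let $b \in qBq$. Having a totally bounded orbit, $b\Omega$ is the sum of its components in the eigenspaces $\{\zeta \in \cH : \kappa_t\zeta = e^{\ri st}\zeta \text{ for all } t\}$, $s \in \R$. By the mean ergodic theorem, these components are $b_s\Omega$, where $b_s \in qBq$ is a $\sigma$-weak cluster point of $\frac1n \int_0^n e^{-\ri st}\sigma_t(b) \, \mathrm dt$. Since $\Omega$ is separating, $\sigma_t(b_s) = e^{\ri st}b_s$. Hence $b_s^*b_s$ and $b_sb_s^*$ lie in $qB_0q = \C q$, and both equal $\|b_s\|^2 q$. Consequently
\[
\|b_s\Omega\| = \|b_s^*\Omega\| = \|\Delta^{1/2} b_s\Omega\| = e^{s/2}\|b_s\Omega\|.
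\]
Thus $b_s = 0$ for $s \neq 0$, and $b = b_0 \in qB_0q = \C q$.
\end{proof}

\begin{proof}[Proof of the main theorem]
We saw in the preliminaries that $\cZ(Q) \subset M^\varphi = N^{\varphi_{U^{\ap}}}$. Amenability passes to direct summands and direct products, so there is a largest projection $z \in \cZ(Q)$ with $Qz$ amenable. It is the only central projection for which $Qz$ is amenable and $Qz^\perp$ has no nonzero amenable direct summand. Theorem \ref{thm-amenable}, applied to the unital amenable invariant subalgebra $Qz \oplus \C z^\perp$, gives $Qz \subset zNz$. Theorem \ref{thm-nonamenable} with $p = z^\perp$ gives the second item.
\end{proof}

\end{document}
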